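\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hfill $\blacksquare$ \bigskip}
\newcommand{\pf}{\noindent{\em Proof }}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pr}{\mathrm{pr}}

\title{Weak local rules for point-sets and tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study when the patterns of bounded size in a model set force its slope.
To each facet of a polytopal window we attach its stabiliser in the lattice.
Under a covering condition on the facets, we prove that weak local rules exist
whenever these groups admit no deformation of the slope.
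For canonical projection tilings this proves the subperiod conjecture of
B\'edaride and Fernique, in every dimension and codimension.
When the lattice is dense in internal space, we also prove the converse for
generic windows, and in the plane we determine exactly when local rules force
planarity.
\end{abstract}

\section{Introduction}

The subject of this paper is the passage from short-range to long-range order
in a quasicrystal. The usual model for such a material is obtained by selecting
the points of $\Z^n$ which lie close to a $d$-dimensional subspace $E$, the
slope, and projecting them to $E$. This construction is global, whereas the
forces between atoms have a short range. It is therefore natural to consider
all structures having the same patterns as the model up to some fixed radius,
and to ask whether their lifts to $\Z^n$ must stay within a bounded distance of
a translate of $E$. If so, the model is said to have weak local rules. The
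notion, and the problem of deciding which slopes have such rules, go back to
Levitov \cite{Levitov}. No decorations are allowed; with decorations every
computable slope can be enforced \cite{FS}.

Most work on this problem concerns canonical projection tilings. Levitov found
weak rules for a large class of two-dimensional quadratic slopes and for the
icosahedral tiling. Tilings with $m$-fold symmetry have them when $m$ is not a
multiple of four \cite{Socolar}, and the aperiodic ones do not when it is
\cite{Burkov,BF4p}. Le showed that weak rules force the slope to be algebraic
\cite{Le}. B\'edaride and Fernique organised these examples around the
subperiods of $E$, which are the integer vectors in its projections to $d+1$
coordinates. For $d=2$ and $n=4$ they proved that weak rules exist precisely
when the subperiods determine the slope up to finitely many choices
\cite{BF15,BF17}. For $d=2$ and larger $n$ they obtained a sufficient condition
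by projecting to four coordinates at a time, and they conjectured that it is
always enough for the subperiods to leave finitely many slopes \cite{BF15}.

The obstacle is planarity. It is known when patterns single out $E$ among
tilings which already come from a plane \cite{BF20}, and there is a homological
criterion for patterns to fix the average slope \cite{KK}. But a structure with
the correct local patterns is given to us only as a slowly bending surface, and
one has to show that it does not bend.

Our argument has a parallel in the treatment of model sets by Kellendonk and Lawson
\cite{KL}. They replace a pattern by an intersection of translates of the
window. They then show, using a theorem of Macbeath \cite{Macbeath}, that the
partial action of the lattice on a suitable window determines the whole
lattice: since the translates of the window cover internal space, the topology
of that space turns local information into global information. A similar covering appears here
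one dimension lower, with a facet in place of the window and the stabiliser of
the facet in place of the lattice. If the translates of the facet cover its
hyperplane, then a rule of bounded range controls entire cosets of this
infinite group. Each facet thus imposes a non-linear equation on the bending
surface, with an error which is bounded independently of distance. We then
prove a Liouville theorem for such systems of equations.

Our main result is Theorem~\ref{main} of Section~3: if $E$ is isolated among
the slopes compatible with the stabilisers of the facets, then there are weak
local rules. The rest of Section~3 contains converses, for a lattice which is
dense in internal space. Theorem~\ref{generic} shows that the condition is
necessary for generic windows, and so answers Levitov's question for these
windows in all dimensions. Theorem~\ref{plane} decides when planarity is forced
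for $d=2$, with no genericity assumption. Section~4 deduces the conjecture of
B\'edaride and Fernique for all $d$ and $n$, and gives an aperiodic tiling of
$\RR^3$ with weak rules and codimension only two. Canonical windows are not
generic, and we do not decide whether the condition is necessary for them.
Section~2 collects the definitions and two analytic lemmas.\\

\noindent
{\bf Acknowledgements} Several ideas are borrowed. That local rules preserve
the subperiods of a canonical tiling is due to Levitov and to B\'edaride and
Fernique; Proposition~\ref{facet} is a version of this for model sets. The
construction in Section~3.4 follows the idea used for $n=4$ in \cite{BF17}.
Lemma~\ref{smooth} is a standard averaging argument of approximation theory,
and the iteration over scales in Proposition~\ref{liouville} is of the kind
introduced by Campanato \cite{Campanato}.

\section{Background}

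In this section we define local rules, attach a group to each facet of a
window, and record what we need about difference operators.

\subsection{Model sets and local rules}

Let $\RR^n=E\oplus H$, where $\dim E=d\geq1$ and $\dim H=k\geq1$. We write
$x=\pi(x)+x^*$ with $\pi(x)\in E$ and $x^*\in H$, and put $G=(\Z^n)^*$.
We assume that $G$ is dense in $H$ only where we say so. A linear form
$\alpha$ on $H$ is always extended by zero on $E$, so that
$\alpha(x)=\alpha(x^*)$.

The {\em window} is a compact convex polytope with non-empty interior,
$$K=\{h\in H\colon\ \alpha_i(h)\leq c_i \mbox{ for } 1\leq i\leq N\},$$
with one inequality for each facet. For $g\in H$ put
$$\D_g=\{x\in\Z^n\colon\ x^*-g\in K\}.$$
Call $g$ {\em regular} if $c_i+\alpha_i(g)\notin\alpha_i(\Z^n)$ for all $i$.
We assume that $0$ is regular and that $\D=\D_0$ is non-empty. The model set
itself is $\pi(\D)$, but it is more convenient to work with $\D$. Its
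translates by $\Z^n$ are the sets $\D_g$ with $g\in G$.

Fix $r>0$. For $t\in E$ let $Z(t,r)=\{x\in\Z^n\colon |\pi(x)-t|\leq r\}$.
An element $g\in G$ is a {\em position at $t$} of a set $Y\subseteq\Z^n$ if $Y$
and $\D_g$ agree on $Z(t,r)$. A position therefore lies in the intersection of
the sets $y^*-K$, $y\in Y\cap Z(t,r)$; up to sign, this is the intersection
assigned to a pattern in \cite{KL}. We say that $Y$ is {\em $r$-legal} if it
has a position at every $t\in E$.

If $G$ is dense and $g$ is regular, then $\D_g$ is $r$-legal for every $r$,
because $\D_g\cap Z(t,r)$ is unchanged when $g$ is moved slightly.

A set is {\em planar}, with {\em slope} $F$ and {\em thickness} $T$, if it lies
within distance $T$ of a translate of the $d$-dimensional subspace $F$. We say
that $\D$ {\em forces planarity} if, for some $r$, every $r$-legal set is
planar. We say that $\D$ has {\em weak local rules} if, for some $r$ and $T$,
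every $r$-legal set is planar with slope $E$ and thickness $T$.

\begin{lemma}\label{dense}
If $U\subseteq H$ is open and meets $G$, then
$\{\pi(x)\colon x\in\Z^n,\ x^*\in U\}$ is relatively dense in $E$.
\end{lemma}
\pf Let $x_0^*\in U$. Since $E$ acts by translations on the compact group
$\RR^n/\Z^n$, the points of $E$ within any given distance of $\Z^n$ are
relatively dense. If $x\in\Z^n$ is close enough to a point of $E$, then
$(x_0+x)^*\in U$.\qed

\noindent
{\bf Remark} Suppose that $\pi$ is injective on $\Z^n$ and that $r$ is large.
If every patch of radius $r$ of a point-set in $E$ occurs in $\pi(\D)$, then
neighbouring points differ by elements of $\pi(\Z^n)$. The point-set is thus a
translate of $\pi(Y)$ with $Y$ an $r$-legal set. So nothing is lost by working
in $\Z^n$. Tilings are discussed in Section~4.

\subsection{The groups of the facets}

To the $i$th facet we attach
$$\Lambda_i=\Z^n\cap\ker\alpha_i,\qquad
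R_i=\mbox{the real span of }\Lambda_i,\qquad E_i=E\cap R_i.$$
The group $\Lambda_i$ acts on the hyperplane of the facet, and partially on the
facet itself. Throughout the paper we impose the following
{\em covering condition}.

\begin{description}
\item[{\rm (C)}] For each $i$ there are a subgroup $L_i\subseteq\Lambda_i$,
mapped by $*$ isomorphically onto a lattice in $H\cap\ker\alpha_i$, and a
number $b_i$ such that
$$\{h\in H\colon\ b_i\leq\alpha_i(h)\leq c_i\}\subseteq K+L_i^*$$
and $\alpha_i(x)>b_i$ for some $x\in\D$.
\end{description}

This is the analogue for a facet of the covering hypothesis in
\cite{Macbeath,KL}. We shall see that every canonical window satisfies it.
If $G$ is dense, it holds as soon as the relative interior of each facet
contains a translate of a closed fundamental parallelepiped of $L_i^*$.
This last property survives small changes of the $c_i$. It is automatic if each
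$\Lambda_i^*$ is dense in $H\cap\ker\alpha_i$, and it holds for all large
dilates of $K$ if each $\Lambda_i^*$ spans $H\cap\ker\alpha_i$.

By (C) we have $E+R_i=\ker\alpha_i$. Let $E_i^\perp$ be the orthogonal
complement of $E_i$ in $E$. Choose a linear map
$q_i\colon\RR^n\to E_i^\perp$ which vanishes on $R_i$ and restricts to the
orthogonal projection on $E$. Then
\begin{equation}\label{quot}
(q_i,\alpha_i)\colon\ \RR^n\to E_i^\perp\times\RR
\end{equation}
is onto and has kernel $R_i$. Since $R_i$ is rational, the image of $\Z^n$ is a
lattice.

Now put
$$\V=\{F\colon\ F\mbox{ is a $d$-dimensional subspace and }
F+R_i\neq\RR^n\mbox{ for all }i\}.$$
This is an algebraic subset of the Grassmannian containing $E$. It consists of
the slopes for which each $\Lambda_i$ can still stabilise a facet. We say that
$E$ is {\em rigid} if it is an isolated point of $\V$. We shall also use the
following {\em spanning condition}.

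\begin{description}
\item[{\rm (S)}] For every non-zero $h\in H$, the spaces $E_i$ with
$\alpha_i(h)\neq0$ span $E$.
\end{description}

Subspaces near $E$ are graphs $\{t+At\colon t\in E\}$ of small linear maps
$A\colon E\to H$.

\begin{lemma}\label{variety}\mbox{}
\begin{description}
\item[{\rm (i)}] If $E$ is rigid then {\rm (S)} holds.
\item[{\rm (ii)}] For $F\in\V$ one can choose linear forms $\alpha_i^F$ on
$\RR^n$, vanishing on $F+R_i$, so that $\alpha_i^F\to\alpha_i$ as $F\to E$.
\item[{\rm (iii)}] If $A=0$ is the only linear map with $\alpha_i(AE_i)=0$ for
all $i$, then $E$ is rigid.
\end{description}
\end{lemma}
\pf (i) If (S) fails, there are $h\neq0$ and a non-zero linear form $f$ on $E$
such that, for each $i$, either $\alpha_i(h)=0$ or $f(E_i)=0$. Let $F_\tau$ be
the graph of $t\mapsto\tau f(t)h$. In the first case
$F_\tau+R_i\subseteq\ker\alpha_i$. In the second, $F_\tau\cap R_i$ contains
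$E_i$, so $\dim(F_\tau+R_i)\leq\dim(E+R_i)<n$. Hence $F_\tau\in\V$ for all
$\tau$.

(ii) Take any form of norm $\|\alpha_i\|$ vanishing on $F+R_i$. Every limit of
these as $F\to E$ vanishes on $E+R_i$, and so is $\pm\alpha_i$. Adjust the
signs.

(iii) Suppose that the graphs $F$ of non-zero maps $A_m\to0$ lie in $\V$. For
$p\in E_i$ the form $\alpha_i^F$ vanishes on $p$ and on $p+A_mp$, hence on
$A_mp$. So any limit $A$ of $A_m/\|A_m\|$ satisfies $\alpha_i(AE_i)=0$.\qed

\subsection{Differences}

For a function $\varphi\colon E\to H$ put
$\Delta_v\varphi(t)=\varphi(t+v)-\varphi(t)$. Let $B_R$ be the closed ball of
radius $R$ about $0$ in $E$.

We say that subspaces $U_1,\ldots,U_N$ of $E$ are {\em $\kappa$-spanning},
where $\kappa\geq1$, if the following holds. For each non-zero subspace
$H'\subseteq H$, every $v\in E$ can be written as $\sum p_i$, over the indices
$i$ with $\alpha_i(H')\neq0$, with $p_i\in U_i$ and $\sum|p_i|\leq\kappa|v|$.
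Only finitely many index sets occur here, and surjectivity of a linear map is
an open condition. So if (S) holds, there is a $\kappa$ such that all families
close enough to $E_1,\ldots,E_N$ are $\kappa$-spanning.

\begin{lemma}\label{diff}
Let $U_1,\ldots,U_N$ be $\kappa$-spanning. Suppose that
$|\alpha_i(\Delta_p\varphi(t))|\leq\eta$ whenever $p\in U_i$ and
$t,t+p\in B_R$. Then
$$|\Delta_v^k\varphi(t)|\leq C\eta
\quad\mbox{ whenever }\quad |t|+k\kappa|v|\leq R,$$
where $C$ depends only on the forms $\alpha_i$.
\end{lemma}
\pf If $v=\sum p_i$ then $\Delta_v$ is a sum of translates of the operators
$\Delta_{p_i}$. Expand the first factor of $\Delta_v^k$ in this way using
$H'=H$. In the term with index $i_1$, expand the second factor using
$H'=H\cap\ker\alpha_{i_1}$, and continue, intersecting with one more kernel
each time. After $k$ steps we have at most $N^k$ terms. Each is a translate of
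$$\Delta_{p_1}\cdots\Delta_{p_k}\varphi,\qquad p_l\in U_{i_l},$$
where $\alpha_{i_1},\ldots,\alpha_{i_k}$ is a basis of the dual of $H$, and all
the points involved lie in $B_R$. The difference operators commute, so each
$\alpha_{i_l}$ has absolute value at most $2^{k-1}\eta$ on this term. The bound
follows.\qed

\begin{lemma}\label{smooth}
Let $m\geq2$ and $0<\sigma\leq1/(2m)$. Let $\psi\colon B_R\to H$ be continuous
with $|\psi|\leq\omega$, and suppose that $|\Delta_v^m\psi(t)|\leq\eta$ for
$|t|\leq R/2$ and $|v|\leq\sigma R$. Then for $0<\theta<1/2$ there is an affine
map which is within $\eta+C\theta^2\omega$ of $\psi$ on $B_{\theta R}$. Here
$C$ depends only on $d$, $m$ and $\sigma$.
\end{lemma}
\pf By scaling we may take $R=1$. Fix a smooth probability density $\chi$
supported in $B_\sigma$, and on $B_{1/2}$ put
$$\tilde\psi(t)=\sum_{l=1}^m(-1)^{l+1}\binom{m}{l}\int\psi(t+lv)\chi(v)\,dv .$$
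Then $\psi-\tilde\psi=(-1)^m\int(\Delta_v^m\psi)\chi(v)\,dv$ is bounded by
$\eta$. Each term of $\tilde\psi$ is a convolution of $\psi$ with a fixed
smooth function, so the second derivatives of $\tilde\psi$ are bounded by
$C\omega$. Take the first order Taylor polynomial of $\tilde\psi$ at $0$.\qed

\section{Point-sets}

In this section we derive equations satisfied by a legal set, solve them, and
then ask how far our sufficient condition is necessary. By a {\em constant} we
mean a number which may depend on $E$, $H$, $K$ and the choices made in
Section~2.2, but not on $r$ or on the legal set.

\subsection{Legal sets as graphs}

Let $\delta_K$ be the diameter of $K$. Since $0$ is regular, $\D^*$ lies in the
interior of $K$. By (C) and Lemma~\ref{dense} there is therefore a constant
$\rho$ such that
\begin{equation}\label{top}
\mbox{for all $t$ and $i$, some $x\in\D\cap Z(t,\rho)$ has $\alpha_i(x)>b_i$.}
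\end{equation}

\begin{lemma}\label{graph}
Let $r\geq2\rho$ and let $Y$ be $r$-legal. There is a $(C/r)$-Lipschitz map
$\varphi\colon E\to H$, with $C$ a constant, such that
$|\varphi(t)-g|\leq\delta_K$ for every position $g$ of $Y$ at $t$. The set $Y$
lies within a constant distance of the graph of $\varphi$.
\end{lemma}
\pf Let $g$ and $g'$ be positions at $t$ and $t'$, where $|t-t'|\leq r$. By
(\ref{top}), applied at the midpoint, some $y\in Y$ lies in both $Z(t,r)$ and
$Z(t',r)$. Then $y^*-g$ and $y^*-g'$ belong to $K$, and so
$|g-g'|\leq\delta_K$.

Take a fixed periodic triangulation of $E$ with simplices of diameter at most
$1$, and dilate it by $r$. Choose a position at each vertex and interpolate
linearly. The resulting map $\varphi$ has the first two properties. If $y\in Y$
and $g$ is a position at $\pi(y)$ then $y^*-g\in K$, which gives the last.\qed

We write $s(t)=t+\varphi(t)$. The next result is the step in which the covering
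of a hyperplane by a facet carries local information over an unbounded
distance.

\begin{proposition}\label{facet}
There is a constant $C_0$ such that, for all large $r$, all $r$-legal sets and
all $i$,
\begin{equation}\label{system}
q_i(s(t))=q_i(s(t'))\quad\Longrightarrow\quad
|\alpha_i(\varphi(t))-\alpha_i(\varphi(t'))|\leq C_0 .
\end{equation}
\end{proposition}
\pf Fix $i$, and omit it from $\alpha_i$, $q_i$, $b_i$ and $c_i$. For
$p\in E_i$ and $w\in E_i^\perp$ we have
$$q(s(p+w))=w+q(\varphi(p+w)).$$
For large $r$ the last term is $\frac12$-Lipschitz. By the contraction
principle, each fibre of $q\circ s$ is the graph of a continuous map
$E_i\to E_i^\perp$. In particular, it is path-connected.

Let $\mu$ be such that every point of $E_i^\perp\times\RR$ is within $\mu$, in
each of the two coordinates, of the lattice $(q,\alpha)(\Z^n)$. Put
$M=\mu+\|\alpha\|\delta_K+1$. Suppose that $\alpha\circ\varphi$ takes two
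values differing by more than $2M$ on the fibre $q\circ s=q_0$. Then this fibre
contains a path along which $\alpha\circ\varphi$ runs from some value $m-M$ to
$m+M$ and stays between these values. Choose $x\in\Z^n$ with
$$|q(x)-q_0|\leq\mu,\qquad |\alpha(x)-c-m|\leq\mu .$$
For $t$ on the path, $(q,\alpha)(s(t)-x)$ is bounded by a constant. The kernel
of (\ref{quot}) is $R_i$, in which $\Lambda_i$ is a lattice. So $s(t)$ is
within a constant distance of the coset $x+\Lambda_i$.

We claim that there is a constant $\rho_1\geq\rho$ with the following property
for $r>\rho_1$. If $t$ is on the path and $g$ is a position of $Y$ at a point
within $r-\rho_1$ of $t$, then
\begin{equation}\label{sign}
\alpha(x)\leq c+\alpha(g)\quad\Longleftrightarrow\quad
\alpha(x)\leq\alpha(y)\mbox{ for some }y\in Y\cap Z(t,\rho_1).
\end{equation}
Note that $Y$ and $\D_g$ agree on $Z(t,\rho_1)$, and that
$|g-\varphi(t)|\leq2\delta_K$. The implication from right to left is clear
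because $y^*-g\in K$. For the converse, suppose first that
$\alpha(x)\leq b+\alpha(g)$. Then (\ref{top}), applied to the translate $\D_g$
of $\D$, supplies $y$. Suppose next that $b<\alpha(x)-\alpha(g)\leq c$. Choose
$x'\in x+\Lambda_i$ within a constant distance of $s(t)$. Then $x'^*-g$ is
bounded by a constant and lies in the slab of (C), so $x'^*-g-l^*\in K$ for
some $l\in L_i$. Now $l^*$ is bounded by a constant, and hence so is $l$. Thus
$y=x'-l$ belongs to $\D_g\cap Z(t,\rho_1)$ for a suitable constant $\rho_1$,
and $\alpha(y)=\alpha(x)$. This proves the claim.

The left side of (\ref{sign}) does not involve $t$, and one $g$ serves for all
nearby $t$. So the truth of the right side is locally constant, and therefore
constant, along the path. At the initial point, with $g$ a position there, we
have $c+\alpha(g)\leq c+m-\mu-1<\alpha(x)$. At the final point we have
$c+\alpha(g)\geq c+m+\mu+1>\alpha(x)$. This is a contradiction, and so we may
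take $C_0=2M$.\qed

\subsection{Planarity and weak local rules}

The system (\ref{system}) is non-linear, since the fibres of $q_i\circ s$
depend on $\varphi$. We shall linearise it separately on each ball, about the
best affine approximation to $\varphi$ on that ball.

\begin{proposition}\label{liouville}
Assume {\rm (S)}. There are constants $\epsilon_0>0$ and $C_1$ with the
following property. If $\varphi\colon E\to H$ is $\epsilon$-Lipschitz, where
$\epsilon\leq\epsilon_0$, and satisfies {\rm (\ref{system})} for all $i$, then
$\varphi$ is within $C_1$ of an affine map. The linear part of this map has
norm at most $\epsilon$, and its graph belongs to $\V$.
\end{proposition}
\pf In this proof $C$ denotes various constants. For a linear map
$A\colon E\to H$ with $\|A\|\leq2\epsilon$ put
$$U_i(A)=\{p\in E\colon\ q_i(p+Ap)=0\}.$$
For small $\epsilon_0$ this is the graph of a linear map $E_i\to E_i^\perp$ of
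norm at most $C\epsilon$. By (S) we may assume that the $U_i(A)$ are
$\kappa$-spanning, for a constant $\kappa$. We also assume that each
$q_i\circ\varphi$ is $\frac12$-Lipschitz.

Let $a$ be an affine map with linear part $A$, $\|A\|\leq2\epsilon$, and
suppose that $\psi=\varphi-a$ satisfies $|\psi|\leq\omega$ on $B_R$. We first
show that
\begin{equation}\label{linear}
|\alpha_i(\Delta_p\varphi(t))|\leq C_0+C\epsilon\omega
\quad\mbox{ for $p\in U_i(A)$ and $t,t+p\in B_R$.}
\end{equation}
We have
$$q_i(s(t+p))-q_i(s(t))=q_i(p+Ap)+q_i(\Delta_p\psi(t))=q_i(\Delta_p\psi(t)),$$
which has norm at most $C\omega$. The map $w\mapsto q_i(s(t+p+w))$ of
$E_i^\perp$ is the identity plus a $\frac12$-Lipschitz map. Hence there is $w$
with $|w|\leq C\omega$ and $q_i(s(t+p+w))=q_i(s(t))$. By (\ref{system}) the
values of $\alpha_i\circ\varphi$ at $t$ and $t+p+w$ differ by at most $C_0$.
Its values at $t+p$ and $t+p+w$ differ by at most $C\epsilon\omega$. This
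proves (\ref{linear}).

Now let $\omega(R)$ be the least uniform distance on $B_R$ between $\varphi$
and an affine map, and let $a$ attain it. Clearly $\omega(R)\leq\epsilon R$.
Comparing antipodal points of $B_R$ gives
$2R\|A\|\leq2\epsilon R+2\omega(R)$, so that $\|A\|\leq2\epsilon$. Put $m=k+1$
and $\sigma=1/(2m\kappa)$. Since $m\geq2$ we have
$\Delta_v^m\psi=\Delta_v^m\varphi$. By (\ref{linear}) and Lemma~\ref{diff},
$$|\Delta_v^m\psi(t)|\leq C+C\epsilon\,\omega(R)
\quad\mbox{ for $|t|\leq R/2$ and $|v|\leq\sigma R$.}$$
Lemma~\ref{smooth} then gives a constant $C_2\geq1$ such that
$$\omega(\theta R)\leq C_2+C_2(\epsilon+\theta^2)\,\omega(R)
\quad\mbox{ for all $R>0$ and $0<\theta<1/2$.}$$
Take $\theta=1/(4C_2)$ and require $\epsilon_0\leq\theta^2$. Then
$\omega(\theta R)\leq C_2+\frac{\theta}{2}\,\omega(R)$. Iterating $l$ times, we
obtain
$$\omega(R)\leq2C_2+(\theta/2)^l\,\omega(\theta^{-l}R)
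\leq2C_2+2^{-l}\epsilon R .$$
Thus $\omega(R)\leq C_1=2C_2$ for every $R$.

The best approximations for $R\geq1$ are uniformly bounded on $B_1$. A
subsequence, with $R\to\infty$, therefore converges to an affine map $a$ with
$|\varphi-a|\leq C_1$ on all of $E$. Its linear part $A$ has norm at most
$\epsilon$; let $F$ be the graph of $A$. Applying (\ref{linear}) to this $a$
and to arbitrarily large $R$, we see that $\alpha_i(Ap)$ is bounded for
$p\in U_i(A)$, and so vanishes. For these $p$ the vector $p+Ap$ lies in
$\ker q_i\cap\ker\alpha_i=R_i$. Hence $\dim(F\cap R_i)\geq\dim E_i$, and
$\dim(F+R_i)\leq\dim(E+R_i)<n$.\qed

Lemma~\ref{graph} and Propositions~\ref{facet} and \ref{liouville} together
give the following.

\begin{theorem}\label{planar}
Assume {\rm (C)} and {\rm (S)}. There are constants $T$ and $C$ such that, for
all large $r$, every $r$-legal set is planar with thickness $T$. Its slope
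belongs to $\V$ and is the graph of a linear map of norm at most $C/r$.\qed
\end{theorem}

If $E$ is rigid, then (S) holds by Lemma~\ref{variety}(i), and for large $r$
the only slope allowed by Theorem~\ref{planar} is $E$. This establishes our
main result.

\begin{theorem}\label{main}
Let $\D$ be given by a polytopal window satisfying {\rm (C)}. If the slope $E$
is rigid, then $\D$ has weak local rules.\qed
\end{theorem}

No quadratic or other special arithmetic hypothesis is involved. The following
example shows that every real number field occurs.\\

\noindent
{\bf Example} Let $\lambda$ be a real algebraic number of degree $m\geq2$, let
$d\geq2$ and put $n=md$. Let $\Theta$ be the direct sum of $d$ copies of the
companion matrix of $\lambda$. Take $E$ and $H$ to be the kernel and the image
of $\lambda-\Theta$. A rational form vanishing on $E$ vanishes on all the
conjugate eigenspaces, and so is zero. Hence $G$ is dense.

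For a non-zero rational form $\xi$ put $\alpha=\xi\circ(\lambda-\Theta)$. The
corresponding space $R$ is $\ker\xi\cap\ker\xi\Theta$, which has codimension
two. It meets $E$ in the hyperplane $E\cap\ker\xi$, and so $E+R=\ker\alpha$.

Suppose that $A\colon E\to H$ satisfies $\xi((\lambda-\Theta)Ap)=0$ for all
such $\xi$ and all $p\in E\cap\ker\xi$. By continuity the same holds for each
real form $\xi$ which is non-zero on $E$. Given $p$, we can choose such a form
with $\xi(p)=0$ and with any restriction to $H$, because $d\geq2$. Thus
$(\lambda-\Theta)Ap=0$, and so $A=0$.

Finitely many rational $\xi$ already force $A=0$, and we may add more so that
the forms $\alpha$ span the dual of $H$. Let $K$ be the polytope with normals
$\pm\alpha$ circumscribed about a large ball, translated so that $0$ is
regular. Then (C) holds, and $E$ is rigid by Lemma~\ref{variety}(iii). So this
model set has weak local rules.

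\subsection{Generic windows}

We say that $K$ is {\em generic} if, for every minimal linear relation
$\sum_{i\in J}a_i\alpha_i=0$ among the normals,
$$\sum_{i\in J}a_ic_i\ \notin\ \sum_{i\in J}a_i\alpha_i(\Z^n).$$
For given normals this excludes only countably many hyperplanes of values of
$(c_1,\ldots,c_N)$. It says that lattice translates of the hyperplanes of the
facets meet transversally whenever they meet. The pattern of their
intersections is then stable, and this allows us to bend the model set.

\begin{lemma}\label{bend}
Let $G$ be dense and $K$ generic. For each $r$ there is $\epsilon>0$ with the
following property. Let $\beta_i\colon\RR^n\to\RR$ be invariant under
translation by $R_i$, with $\beta_i-\alpha_i$ $\epsilon$-Lipschitz. Suppose
that for each $t\in E$ the $\beta_i$ have a common zero $s(t)\in t+H$. Then
$$Y=\{x\in\Z^n\colon\ \beta_i(x)\leq c_i\mbox{ for all }i\}$$
is $r$-legal, and has a position at $t$ within distance $1$ of $s(t)^*$.
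\end{lemma}
\pf Fix $t$, and put $s=s(t)$ and $h=s^*$. All the bounds below are independent
of $t$. We have
\begin{equation}\label{near}
|\beta_i(x)-\alpha_i(x-s)|\leq\epsilon|x-s| .
\end{equation}
Since $K$ is bounded, $|u|\leq C\max_i\alpha_i(u)$ for $u\in H$. So there is
$r'$, depending only on $r$, such that for small $\epsilon$ the set
$$X=\{x\in\Z^n\colon\ |x-s|\leq r'\}$$
contains $Y\cap Z(t,r)$, and also $\D_g\cap Z(t,r)$ whenever $|g-h|\leq1$.

Differences of points of $X$ lie in a fixed finite subset of $\Z^n$. For small
$\epsilon$ it follows that $\alpha_i(x)<\alpha_i(x')$ implies
$\beta_i(x)<\beta_i(x')$ for $x,x'\in X$. Also $\alpha_i(x)=\alpha_i(x')$
implies $\beta_i(x)=\beta_i(x')$, because then $x-x'\in R_i$. By (\ref{near})
there are therefore numbers $e_i$, with $|e_i|\leq2\epsilon r'$, such that on
$X$
$$\beta_i(x)\leq c_i\quad\Longleftrightarrow\quad
\alpha_i(x)-c_i\leq\alpha_i(h)+e_i ,$$
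and such that equality never holds on the right.

For $\delta>0$ let $I$ be the set of $i$ for which some $x_i\in X$ satisfies
$|\alpha_i(x_i)-c_i-\alpha_i(h)|<\delta$. A minimal relation
$\sum a_i\alpha_i=0$ supported in $I$ gives, for any $x_0\in X$,
$$\Bigl|\sum a_i\bigl(\alpha_i(x_i-x_0)-c_i\bigr)\Bigr|<\delta\sum|a_i| .$$
Normalise the finitely many minimal relations once and for all. By genericity
the left side lies in a finite set of positive numbers depending only on $r$.
So we can fix $\delta$, depending only on $r$, such that the $\alpha_i$ with
$i\in I$ are linearly independent.

Choose $g\in H$ with $\alpha_i(g)=\alpha_i(h)+e_i$ for $i\in I$ and
$|g-h|\leq C\epsilon r'$. For small $\epsilon$ we have $|g-h|<1$, and all the
numbers $|e_i|$ and $|\alpha_i(g-h)|$ are less than $\delta$. Then for every
$i$ and every $x\in X$, the inequality $\beta_i(x)\leq c_i$ is equivalent to
$\alpha_i(x)-c_i\leq\alpha_i(g)$, and equality never holds in the latter. We
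may therefore move $g$ slightly into $G$, and it is then a position of $Y$ at
$t$.\qed

\begin{theorem}\label{generic}
Let $G$ be dense, and let $K$ be a generic window satisfying {\rm (C)}.
\begin{description}
\item[{\rm (i)}] $\D$ has weak local rules if and only if $E$ is rigid.
\item[{\rm (ii)}] $\D$ forces planarity if and only if {\rm (S)} holds.
\end{description}
\end{theorem}
\pf Sufficiency is given by Theorems~\ref{main} and \ref{planar}. For
necessity, fix any $r\geq\rho$. By (\ref{top}), a set $Y$ produced by
Lemma~\ref{bend} has points within a bounded distance of every $s(t)$.

(i) Suppose that $E$ is not rigid. Take $F\in\V$ different from $E$ but close
to it, and apply Lemma~\ref{bend} to the forms $\beta_i=\alpha_i^F$ of
Lemma~\ref{variety}(ii), with $s(t)\in F$. The resulting $r$-legal set does not
stay within a bounded distance of $E$.

(ii) Suppose that (S) fails, and take $h$ and $f$ as in the proof of
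Lemma~\ref{variety}(i). If $\alpha_i(h)=0$ put $\beta_i=\alpha_i$. Otherwise
$f(E_i)=0$ and $h\notin E+R_i$. So $f$ extends to a linear form $f_i$ on
$\RR^n$ which vanishes on $R_i$ and on $h$, and we put
$$\beta_i(x)=\alpha_i(x)-\tau|f_i(x)|\,\alpha_i(h).$$
For small $\tau>0$ the lemma applies with $s(t)=t+\tau|f(t)|h$. These points do
not lie within a bounded distance of any $d$-dimensional plane, and so $Y$ is
not planar.\qed

\subsection{Point-sets in $\RR^2$}

In the plane, genericity can be dropped from part (ii) of
Theorem~\ref{generic}. The reason is that there is room to pass between two
nearby model sets along a curve which avoids all the places where they differ.

\begin{lemma}\label{step}
Let $d=2$ and suppose that {\rm (S)} fails, with $h$ and $f$ as in the proof of
Lemma~\ref{variety}{\rm (i)} and $\|f\|=1$. For each $r$ there are
$M>4r$ and $\tau_0>0$ with the following property. Let $0<\tau\leq\tau_0$,
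let $g\in H$, and let $I$ be an interval of length $M$. Then there are $a\in I$
and a set $\Omega$ with
$$\{f<a\}\subseteq\Omega\subseteq\{f<a+M/2\}$$
such that $\D_g$ and $\D_{g+\tau h}$ agree on $Z(t,r)$ whenever the disc of
radius $r$ about $t$ meets both $\Omega$ and its complement.
\end{lemma}
\pf Take $\tau_0\leq1$. Let $x$ belong to exactly one of $\D_g$ and
$\D_{g+\tau h}$. Then $x^*-g$ is bounded by a constant, and for some $i$ with
$\alpha_i(h)\neq0$ we have
\begin{equation}\label{crit}
|\alpha_i(x)-\alpha_i(g)-c_i|\leq\tau|\alpha_i(h)| .
\end{equation}
For such $i$, either $E_i=0$ or $E_i=\ker f$. The second coordinate is
injective on the lattice $(q_i,\alpha_i)(\Z^n)$. So, given $M$, we can choose
$\tau_0$ such that the distinct values of $q_i$ at lattice points satisfying
(\ref{crit}) are at least $M$ apart. Moreover $q_i(\pi(x))$ is within a
constant $C$ of $q_i(x)-q_i(g)$. It follows that all the points $\pi(x)$ lie
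within $C$ of a union of at most $N$ families, each of which is an
$M$-separated set either of points or of lines parallel to $\ker f$.

Put $\ell=C+2r$ and choose $M>(4N+2)(2N+1)\ell$. Draw the closed disc of radius
$\ell$ about each point of the point families, and call the connected
components of their union {\em clusters}. A connected union of $N+1$ of these
discs would have two centres from one family at distance less than $M$. So each
cluster consists of at most $N$ discs, and has diameter at most $2N\ell$.

At most $2N$ of the lines have their $f$-value in $I$. Hence there is $a\in I$
such that the line $f=a$ is further than $(2N+1)\ell$ from all the lines. Let
$\Omega$ be the union of $\{f<a\}$ and the clusters which meet $f=a$.

Consider a disc of radius $r$ containing one of the points $\pi(x)$. It lies
either inside a cluster or within $\ell$ of one of the lines. In both cases it
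is contained in $\Omega$ or disjoint from it.\qed

\begin{theorem}\label{plane}
Let $d=2$, let $G$ be dense and let $K$ satisfy {\rm (C)}. Then $\D$ forces
planarity if and only if {\rm (S)} holds.
\end{theorem}
\pf One direction is Theorem~\ref{planar}. Suppose that (S) fails, and fix
$r\geq\rho$. With the notation of Lemma~\ref{step}, choose $\tau\leq\tau_0$
such that $m\tau h$ is regular for every integer $m\geq0$. This excludes only
countably many $\tau$. Let $\Omega_m$ be the set given by the lemma for
$g=m\tau h$ and $I=[3mM,(3m+1)M]$, and put $\Omega_{-1}=\emptyset$. These sets
increase and exhaust $E$.

Let $Y$ agree with $\D_{m\tau h}$ over $\Omega_m\setminus\Omega_{m-1}$. Each
disc of radius $r$ lies in some $\Omega_{m+1}\setminus\Omega_{m-1}$, and by the
lemma $Y$ agrees over it with $\D_{m\tau h}$ or with $\D_{(m+1)\tau h}$. So $Y$
is $r$-legal. It agrees with $\D$ over a half-plane, so its only possible slope
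is $E$. But $Y^*$ is unbounded. Hence $Y$ is not planar.\qed

\section{Tilings}

We now translate Theorem~\ref{main} into the language in which the problem was
posed.

\subsection{Canonical tilings and subperiods}

Let $H$ be the orthogonal complement of $E$, let $e_1,\ldots,e_n$ be the
standard basis, and take the {\em canonical window}
$$K=([0,1]^n)^*+\gamma ,$$
where $\gamma\in H$ is such that $0$ is regular. The $d$-dimensional faces of
the cubical lattice with all their vertices in $\D$ project to a tiling $\T$ of
$E$ by parallelotopes \cite{ODK}. This is a {\em canonical projection tiling}
with slope $E$. We regard its edges as labelled by the corresponding $e_j$.

Any face-to-face tiling by the same tiles can be lifted. One sums the vectors
$\pm e_j$ along paths of edges, and the sum depends only on the end points
because $E$ is simply connected. The vertices lift to a set $Y\subseteq\Z^n$.
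If all patches of a sufficiently large radius occur in $\T$, then $Y$ is
$r$-legal. Conversely, for large $r$, the faces with all their vertices in an
$r$-legal set project to a tiling which is locally a translate of $\T$. Thus
our definition of weak local rules for $\D$ is the usual one for $\T$.

Let $I$ be a set of $d+1$ indices such that the coordinate projection
$\pr_I\colon\RR^n\to\RR^I$ is injective on $E$. Every $I$ has this property in
the non-degenerate case, where no Grassmann coordinate of $E$ vanishes. Put
$$P_I=\Z^I\cap\pr_I(E).$$
The non-zero elements of the groups $P_I$ are the {\em subperiods} of $E$.
Equivalently, they are the integer relations among the $d+1$ Grassmann
coordinates of $E$ with indices in $I$. A subspace $F$ {\em has the subperiods
of $E$} if $P_I\subseteq\pr_I(F)$ for all such $I$.

\begin{lemma}\label{canonical}
The canonical window satisfies {\rm (C)}. A subspace $F$ close to $E$ belongs
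to $\V$ if and only if it has the subperiods of $E$.
\end{lemma}
\pf The facets of the zonotope $K$ are parallel to the hyperplanes of $H$
spanned by $k-1$ of the vectors $e_j^*$. The vectors $e_j^*$ with $j\notin I$
are independent precisely when $\pr_I$ is injective on $E$. So the facets come
from the sets $I$ above. The normal $\alpha$ belonging to $I$ is the form,
unique up to a scalar, which vanishes on $E$ and on the $e_j$ with
$j\notin I$. Its kernel in $\RR^I$ is $\pr_I(E)$. Therefore
$$\Z^n\cap\ker\alpha=P_I\oplus L,\qquad L=\bigoplus_{j\notin I}\Z e_j ,$$
and $*$ maps $L$ isomorphically onto a lattice in $H\cap\ker\alpha$.

Let $h\in H$ with $\alpha(h)\in\alpha(K)$. Then
$h-\gamma=\sum_j t_je_j^*$, where $t_j\in[0,1]$ for $j\in I$ and the other
$t_j$ are real. Reducing the latter modulo $1$ shows that $h\in K+L^*$. So (C)
holds with $b=\min_K\alpha$; every $x\in\D$ has $\alpha(x)>b$ by regularity.

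If $R$ is the span of $P_I\oplus L$, then $F+R\neq\RR^n$ if and only if
$\pr_I(F)$ and $P_I$ together fail to span $\RR^I$. For $F$ close to $E$ the
space $\pr_I(F)$ is a hyperplane, and so this means that
$P_I\subseteq\pr_I(F)$.\qed

Combining this lemma with Theorem~\ref{main}, we obtain the conjecture of
B\'edaride and Fernique, with no restriction on $d$ or $n$.

\begin{theorem}\label{tilings}
Let $\T$ be a canonical projection tiling with slope $E$. If only finitely many
$d$-dimensional subspaces have the subperiods of $E$, or more generally if $E$
is isolated among these subspaces, then $\T$ has weak local rules.\qed
\end{theorem}

For $d=2$ and $G$ dense, Theorem~\ref{plane} adds that the patches of $\T$
force planarity precisely when (S) holds.

\subsection{Two cubic tilings}

For $d=2$ and $n=4$ only quadratic irrationalities are possible \cite{BF17}.
We finish by showing that one more coordinate is enough for a cubic field, both
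in the plane and in space.\\

\noindent
{\bf Examples}
\begin{description}
\item[{\rm (i)}] For $v_1,\ldots,v_5\in\RR^2$ spanning $\RR^2$, let $E$ be the
image of the map $y\mapsto(\langle y,v_j\rangle)_j$ from $\RR^2$ to $\RR^5$.
Its Grassmann coordinates are $G_{ij}=\det(v_i,v_j)$. Consider the relations
$$G_{12}+G_{23}=0,\qquad G_{12}=G_{14},\qquad 2G_{12}+G_{25}=0,$$
$$G_{24}=G_{34},\qquad G_{15}=G_{45},\qquad G_{34}=G_{35}.$$
Each involves only three indices, and so is a subperiod. Where $G_{12}\neq0$ we
may take $v_1=(1,0)$ and $v_2=(0,1)$. The first three relations then say that
$v_3=(1,s)$, $v_4=(u,1)$ and $v_5=(2,t)$. The others become
$$1-su=-u,\qquad ut-2=t,\qquad 1-su=t-2s .$$
Hence $s=(1+u)/u$, $t=2/(u-1)$ and
$$u^3-3u^2+2u+2=0 .$$
This cubic is irreducible and has one real root. The corresponding plane $E$ is
non-degenerate, and is isolated among the solutions of the six relations. By
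Theorem~\ref{tilings} its canonical tilings have weak local rules.

\item[{\rm (ii)}] Let $E'$ be the orthogonal complement in $\RR^5$ of this
plane. The forms vanishing on $E'$ are given by the vectors of $E$, and the one
with $i$th coordinate zero is $(G_{ij})_j$. So the subperiods of $E'$ are the
integer relations within a single row of the skew matrix $(G_{ij})$. In each of
our six relations the two terms share an index, so all six are subperiods of
$E'$. Consequently $E'$ is isolated among the subspaces having its subperiods.

A rational vector in $E'$ would be a rational relation among the $v_j$. The
first coordinates show that it cannot involve $v_4$. The second coordinates
then show that it cannot involve $v_3$ or $v_5$, because $1$, $1/u$ and
$1/(u-1)$ are independent over $\Q$. So there is no such relation. The
canonical tilings with slope $E'$ are therefore tilings of $\RR^3$ by ten
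parallelepipeds which have no period and have weak local rules, although their
internal space is only two-dimensional.
\end{description}

\end{document}
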